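# Non-Abelian symplectic reduction and a weighted formula for elliptic genera

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian and Zhang proved a weighted quantization formula for Spin$^c$-Dirac operators twisted by exterior powers of the cotangent bundle. It requires an Abelian group and a strictly positive coefficient bundle. We prove a weighted formula for the whole series of twisted operators defining the elliptic genus of level $N$, for every compact connected Lie group $G$ and with no positive bundle. If $N$ divides none of the degrees of $G$, the elliptic genus of a regular symplectic quotient is that of the original manifold times an explicit quotient of theta functions depending only on $G$. A localization theorem is proved for singular quotients.

## 0. Introduction

The Guillemin–Sternberg conjecture [GS], proved in [M, MS, TZ1], identifies the invariant part of the quantization of a Hamiltonian manifold with the quantization of its symplectic quotient. In [TZ2], Tian and Zhang twisted the Spin$^c$-Dirac operator by the bundles $\wedge^{p,0}(T^*M)$ and found that the identification survives with binomial weights. They assume that the group is Abelian and that there is a further twist by a strictly positive bundle. Teleman [Te] treats forms with a positive twist for reductive groups in the algebraic setting.

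Positivity is what suppresses the contributions from outside the zero level of the moment map. Without it, the general formulas for characteristic numbers of a quotient [JK, GK, Ma1] involve fixed points all over the manifold. The Todd genus is a known exception: it is unchanged by passing to a non-empty quotient [MS, TZ1].

The operators of [TZ2] are the first terms of the series that defines the elliptic genus [Wi, H]. We show that for this series both hypotheses of [TZ2] can be exchanged for a divisibility condition on the first Chern class.

Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n$ with a Hamiltonian action of a compact connected Lie group $G$ and moment map $\mu$. An invariant compatible almost complex structure $J$ makes $TM$ a complex vector bundle. Fix $\tau$ in the upper half plane, put $q=e^{2\pi i\tau}$, and set

$$\theta(v)=(e^{\pi iv}-e^{-\pi iv})\prod_{k\ge1}\frac{(1-q^ke^{2\pi iv})(1-q^ke^{-2\pi iv})}{(1-q^k)^2}.\tag{0.1}$$

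If the numbers $2\pi ix$ denote the Chern roots of $TM$, the elliptic genus is

$$\mathrm{Ell}(M,z)=\int_M\prod_x 2\pi ix\,\frac{\theta(x-z)}{\theta(x)}.\tag{0.2}$$

Write $y=e^{2\pi iz}$, and let $Q(M,E)$ be the index space of the Spin$^c$-Dirac operator twisted by $E$. By the index theorem, (0.2) equals

$$y^{-n/2}\dim Q\Big(M,\bigotimes_{k\ge1}\wedge_{-yq^{k-1}}T^*M\otimes\wedge_{-y^{-1}q^k}TM\otimes S_{q^k}T^*M\otimes S_{q^k}TM\Big).\tag{0.3}$$

The $q^0$ term is $y^{-n/2}\chi_{-y}(M)$, where $\chi_{-y}(M)=\sum_p(-y)^p\dim Q(M,\wedge^{p,0}(T^*M))$.

**Definition 0.1.** *The action has level $N\ge2$ if a $G$-equivariant line bundle $L$ is given with $c_1(TM)=Nc_1(L)$ in $H^2_G(M,\mathbf R)$. We then write $\mathrm{Ell}_N(M)=\mathrm{Ell}(M,1/N)$.*

For simply connected $G$, such an $L$ exists as soon as the ordinary first Chern class is divisible by $N$.

Let $r$ be the rank of $G$, and let $d_1,\dots,d_r$ be the degrees of the basic invariant polynomials on its Lie algebra $\mathfrak g$. Define the *weight*

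$$c_G(z)=\frac{(-1)^r}{|\pi_1(G)|}\prod_{k=1}^r\frac{\theta((d_k-1)z)}{\theta(d_kz)}.\tag{0.4}$$

It is understood to be zero if $G$ is not semisimple.

If $0$ is a regular value of $\mu$, the quotient $M_G=\mu^{-1}(0)/G$ is a symplectic orbifold. When $G$ acts freely on $\mu^{-1}(0)$, the genus $\mathrm{Ell}_N(M_G)$ is given by (0.2). In general it is the sum over twisted sectors written in (1.7). Our main result is the following.

**Theorem 0.2.** *Suppose that the action has level $N$, that $N$ divides none of $d_1,\dots,d_r$, and that $0$ is a regular value of $\mu$. Then*

$$\mathrm{Ell}_N(M_G)=\frac{(-1)^r}{|\pi_1(G)|}\prod_{k=1}^r\frac{\theta((d_k-1)/N)}{\theta(d_k/N)}\cdot\mathrm{Ell}_N(M).\tag{0.5}$$

By rigidity, at $z=1/N$ one may replace $Q$ in (0.3) by its $G$-invariant part. Thus (0.5) is a weighted multiplicity formula, with one identity for each power of $q$. For simple $G$ it applies to every $N$ larger than the Coxeter number.

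Without any regularity assumption, the genus still localizes at the zero level.

**Theorem 0.3.** *Suppose that $N$ divides none of the numbers $d_k$ and $d_k-1$. Let $M$ and $M'$ be closed Hamiltonian $G$-manifolds of level $N$. Assume that invariant neighborhoods of their zero levels are equivariantly symplectomorphic, compatibly with the moment maps and the line bundles. Then $\mathrm{Ell}_N(M)=\mathrm{Ell}_N(M')$.*

The condition on the degrees in Theorem 0.2 cannot be omitted, even when the weight is finite and non-zero (Example 3.4). It excludes $N=2$ for non-Abelian $G$, and we have no formula in that case.

The proof compares two limits of an integral over torus quotients of subspaces of $M\times\mathfrak g_{\mathbf C}$. Several of its ingredients are borrowed.

- The integrand, with its poles along the roots, is modeled on the gauge theory formula of Benini, Eager, Hori and Tachikawa [BEHT].
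- The rigidity argument is that of [BT, H, Kr, L].
- The use of the residue theorem to cross walls is familiar from [To, BL2].
- The passage from the torus to $G$ follows Martin [Ma1].

The product in (0.4) was proposed by physicists as the elliptic genus of pure gauge theory ([ARSW]; see also [ES]). We do not rely on this, and determine the weight by applying the reduction formula to a compactification of $G_{\mathbf C}$.

Section 1 sets up the characteristic classes and states a more general form of Theorem 0.2. Section 2 contains the proofs. Section 3 gives applications and examples. The compactification is described in the Appendix.

## 1. Elliptic classes and a transfer formula

To compute the weight we need to let different summands of the tangent bundle carry different parameters $z$. We introduce these data in a), prove the transfer formula and rigidity in b), and define the genus of the quotient in c).

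**a). Weighted splittings.** For $A\in\mathfrak g$, let $A_M$ be the induced vector field.

**Definition 1.1.** *A weighted splitting of $TM$ consists of $G$-equivariant complex vector bundles $E_0,\dots,E_m$, complex numbers $z_0=z,z_1,\dots,z_m$, and a $G$-equivariant line bundle $L$, such that:*

1. *$\sum_jE_j-TM$ is an integer in $K_G(M)$;*
2. *$\sum_jz_jc_1(E_j)=c_1(L)$ in $H^2_G(M,\mathbf C)$;*
3. *the map $A+iB\mapsto A_M+JB_M$ is a composite of equivariant complex bundle maps $M\times\mathfrak g_{\mathbf C}\xrightarrow{\varrho}E_0\to TM$.*

An action of level $N$ gives a weighted splitting with $m=0$, $E_0=TM$ and $z=1/N$.

Let $T=\mathfrak t/\Lambda$ be a maximal torus, with Weyl group $W$ and set of roots $R$. On a line of weight $w$, the element $\exp a$ acts by $e^{2\pi iw(a)}$. We regard $T$-equivariant classes as power series in $v\in\mathfrak t_{\mathbf C}$ and write equivariant Chern roots as $2\pi ix$. The trivial line bundle of weight $w$ has $x=w(v)$. Equivariant Euler classes are denoted by $e$.

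Put $\Gamma=\mathbf Z+\mathbf Z\tau$ and $\mathcal T=\mathfrak t_{\mathbf C}/(\Lambda+\tau\Lambda)$. A point $u=a+\tau b$ of $\mathcal T$, with $a,b\in\mathfrak t$, amounts to the pair $(g,h)=(\exp a,\exp b)$ in $T$. Each weight $w$ has a value $w(u)\in\mathbf C/\Gamma$. Let $M^u$ be the common fixed set of $g$ and $h$.

Over $M^u$, an equivariant bundle $E$ is a sum of eigenbundles $E_\lambda$. Here $\lambda=\lambda_1+\lambda_2\tau$ with $0\le\lambda_1,\lambda_2<1$, and $g,h$ act on $E_\lambda$ by $e^{2\pi i\lambda_1},e^{2\pi i\lambda_2}$. For $c\in\mathbf C$ set

$$\Theta_u(E,c)=\prod_\lambda\ \prod_{x\text{ of }E_\lambda}e^{-2\pi i\lambda_2c}\,\theta(x+\lambda-c).\tag{1.1}$$

Let $\chi_L(h)$ be the locally constant eigenvalue of $h$ on $L|_{M^u}$, and define

$$C_u=\chi_L(h)\,e(TM^u)\,\frac{\prod_j\Theta_u(E_j,z_j)}{\Theta_u(TM,0)}.\tag{1.2}$$

The Euler class cancels the zeros of the denominator, so $C_u$ is a convergent power series in the Chern roots. Let $\mathrm{Ell}(M)$ be the value of $\int_MC_0$ at $v=0$. For an action of level $N$ this is $\mathrm{Ell}_N(M)$.

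**b). Transfer and rigidity.** Let $S\subset T$ be a subtorus with Lie algebra $\mathfrak s$. Let $Y$ be a component of $M^u\cap M^S$, with normal bundle $\mathcal N$ in $M^u$. Over $Y$, split every eigenbundle further according to the weights $w$ of $S$. For $t\in\mathfrak s_{\mathbf C}$, define

$$F_{u,Y}(t)=\frac{C_u|_Y}{e(\mathcal N)}(v+t).\tag{1.3}$$

Explicitly, one replaces $e(TM^u)$ by $e(TY)$ in (1.2), and each root $x$ by $x+w(t)$. The result is a power series in the Chern roots with coefficients meromorphic on all of $\mathfrak s_{\mathbf C}$. Note that $M^u\cap M^S$ does not change when $u$ is translated by $\mathfrak s_{\mathbf C}$.

**Lemma 1.2.** *For $t_0\in\mathfrak s_{\mathbf C}$, one has $F_{u,Y}(t_0+t)=F_{u+t_0,Y}(t)$.*

*Proof.* For integers $k,l$,

$$\theta(v+k+l\tau)=(-1)^{k+l}e^{-2\pi ilv-\pi il^2\tau}\theta(v).\tag{1.4}$$

Write $t_0=a_0+\tau b_0$. For a summand of type $(\lambda,w)$, write $\lambda+w(t_0)=\lambda'+k+l\tau$, where $\lambda'$ is its eigenvalue for $u+t_0$. Then $l=\lambda_2+w(b_0)-\lambda_2'$, and (1.4) gives

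$$e^{-2\pi i\lambda_2c}\,\theta(x+\lambda+w(t_0+t)-c)=\delta\cdot e^{2\pi icw(b_0)}\cdot e^{-2\pi i\lambda_2'c}\,\theta(x+\lambda'+w(t)-c).$$

Here $\delta=(-1)^{k+l}\exp(-2\pi il(x+\lambda'+w(t))-\pi il^2\tau)$ does not depend on $c$.

Condition 1 of Definition 1.1 holds separately for each type, and $\delta=1$ for the trivial type. So the factors $\delta$ cancel between numerator and denominator. By condition 2, the product of the factors $e^{2\pi iz_jw(b_0)}$ is $\chi_L(\exp b_0)$. This turns $\chi_L(h)$ into $\chi_L(h\exp b_0)$. $\Box$

**Proposition 1.3.** *For every $u\in\mathcal T$, the power series $\int_{M^u}C_u$ is the constant $\mathrm{Ell}(M)$.*

*Proof.* Take $S=T$, and put $\phi(t)=\sum_Y\int_YF_{0,Y}(t)|_{v=0}$, summed over the components of $M^T$. By Lemma 1.2, $\phi$ is a meromorphic function on the compact complex torus $\mathcal T$. The same lemma and the localization formula [AB] on $M^u$ give, for small $t$,

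$$\phi(u+t)=\int_{M^u}C_u(t).\tag{1.5}$$

Hence $\phi$ is holomorphic everywhere, and equals $\phi(0)=\mathrm{Ell}(M)$. $\Box$

**c). The genus of the quotient.** The following observation will be used twice.

**Lemma 1.4.** *Let $X$ be a Hamiltonian $G$-manifold with moment map $\Phi$ and a compatible $J$. At a point where $\Phi=0$ and $A_X+JB_X=0$, one has $A_X=B_X=0$.*

*Proof.* At this point $B_X=JA_X$, so $|A_X|^2=\omega(A_X,B_X)=\pm\langle\Phi,[A,B]\rangle=0$. $\Box$

Suppose that $0$ is a regular value of $\mu$. By Lemma 1.4 and condition 3, $\mathfrak g_{\mathbf C}$ is a subbundle of both $TM$ and $E_0$ near $\mu^{-1}(0)$. There we have $G$-equivariant splittings

$$TM=\mathfrak g_{\mathbf C}\oplus T'M,\qquad E_0=\mathfrak g_{\mathbf C}\oplus E_0',\tag{1.6}$$

and $T'M$ descends to $TM_G$. Let $C_u'$ be the class (1.2) formed with $T'M$ and $E_0'$ in place of $TM$ and $E_0$.

Let $Z_u$ be the centralizer of $(g,h)$ in $G$. The class $C'_u$ descends to the orbifold $M_G^u=(\mu^{-1}(0)\cap M^u)/Z_u$, and we set

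$$\mathrm{Ell}(M_G)=\sum_{u\in\mathcal T/W}\int_{M_G^u}C_u'.\tag{1.7}$$

All orbifold integrals in this paper include division by the order of the generic stabilizer.

The sum is finite, and only $u=0$ occurs if $G$ acts freely on $\mu^{-1}(0)$. In general it is the orbifold elliptic genus of [BL1, BL2], twisted by $\chi_L$ and restricted to commuting pairs that lie in a torus. For simply connected $G$, every commuting pair lies in a torus.

Theorem 0.2 is a special case of the next statement.

**Theorem 1.5.** *Let a weighted splitting be given, with $d_kz\notin\Gamma$ for all $k$. If $0$ is a regular value of $\mu$, then $\mathrm{Ell}(M_G)=c_G(z)\,\mathrm{Ell}(M)$.*

## 2. Proof of the main theorems

In a) we attach a number to each generic level of the torus moment map. In b) we show that it is independent of the level and compute it far from the origin. In c) we compute it near the origin. The weight is identified in d), and the theorems follow in e). We assume $r\ge1$, since the trivial group needs no proof.

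**a). An integral over Abelian quotients.** For $s\in\mathbf C\setminus\Gamma$, put

$$\gamma_s(u)=\frac1{\theta(-s)^r}\prod_{\alpha\in R}\frac{\theta(\alpha(u))}{\theta(\alpha(u)-s)}.\tag{2.1}$$

The roots sum to zero, so by (1.4) this is a meromorphic function on $\mathcal T$.

For any $s\in\mathbf C$, let $V_s^u\subset\mathfrak g_{\mathbf C}$ be the sum of the root spaces with $\alpha(u)=s$ in $\mathbf C/\Gamma$. For $s\notin\Gamma$, the function

$$\gamma_{s,u}(v)=\gamma_s(u+v)\,e(V_s^u)\tag{2.2}$$

is holomorphic at $v=0$.

Identify $\mathfrak g$ with $\mathfrak g^*$ by an invariant metric, and give $\mathfrak g_{\mathbf C}$ the corresponding flat Kähler form. The moment map of $M\times\mathfrak g_{\mathbf C}$ is

$$\Phi(p,A+iB)=\mu(p)\pm[A,B],\tag{2.3}$$

with a sign fixed by convention. Let $\Phi_T$ and $\mu_T$ be the $\mathfrak t$-components of $\Phi$ and $\mu$. Set $X_s^u=M^u\times V_s^u$.

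Let $\Pi$ be the finite set of weights of $TM$ over $M^T$. A *flat* is a proper affine subspace of $\mathfrak t^*$ of the form $\mu_T(p)+\mathrm{span}(P)$, with $p\in M^T$ and $P\subset\Pi\cup R$. We call $\xi\in\mathfrak t^*$ *generic* if it lies on no flat.

Every component $Y$ of the fixed set of a subgroup of $T$ contains a point $p\in M^T$, because $Y$ is compact and Hamiltonian. The subtorus annihilated by the weights of $T_pY$ acts trivially on $Y$. This has two consequences.

First, if a point of $X_s^u$ is fixed by a non-trivial subtorus $S$, its image under $\Phi_T$ lies on a flat whose directions annihilate $\mathfrak s$. So a generic $\xi$ is a regular value of $\Phi_T$ on every $X_s^u$.

Second, call $u$ *$s$-special* if the weights $w\in\Pi$ with $w(u)=0$ and the roots with $\alpha(u)=s$ together span $\mathfrak t^*$. There are finitely many such $u$. For any other $u$, the generic levels of $X_s^u$ are empty.

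Now let $s$ have infinite order in $\mathbf C/\Gamma$. A relation $\sum m_\alpha\alpha=0$ with integers $m_\alpha\ge0$ among the roots of $V_s^u$ gives $(\sum m_\alpha)s\in\Gamma$, so it is trivial. These roots therefore lie in an open half-space, and $\Phi_T$ is proper on $X_s^u$. For generic $\xi$ we define

$$I(\xi,s)=\frac1{|W|}\sum_{u\in\mathcal T}\int_{X_s^u/\!/_\xi T}\kappa(C_u\gamma_{s,u}),\tag{2.4}$$

where $\kappa$ is the Kirwan map.

**b). Crossing the walls.**

**Proposition 2.1.** *$I(\xi,s)$ does not depend on the generic point $\xi$.*

*Proof.* It suffices to cross a flat of codimension one at a point $\xi_0$ lying on no other flat. Let $\nu\in\Lambda$ be its primitive normal vector and $S$ the circle generated by $\nu$. Choose a splitting $T=S\times T'$.

We use the wall-crossing formula of [GK, Ma2]. Let $X$ be a Hamiltonian $T$-manifold with proper moment map, and $\eta$ an equivariant class. Up to a constant factor independent of $X$ and $\eta$, the jump of $\int_{X/\!/_\xi T}\kappa(\eta)$ is

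$$\operatorname{Res}_{t=0}\int_{(X^S\cap\Phi_T^{-1}(\xi_0))/T'}\kappa\Big(\frac{\eta}{e(\mathcal N)}(v+t\nu)\Big)\,dt.\tag{2.5}$$

Here $\mathcal N$ is the normal bundle of $X^S$, and $v$ lies in the Lie algebra of $T'$.

Group the terms of (2.4) into cosets $u=u'+t_0\nu$, with $t_0\in\mathbf C/\Gamma$. The manifold $(X_s^u)^S$ does not depend on $t_0$. Over its compact quotient at the level $\xi_0$, integrate the image under $\kappa$ of

$$F_{u',Y}(t\nu)\;\gamma_s(u'+t\nu+v)\;e\big((V_s^{u'})^S\big),$$

where $Y$ runs through the components of $M^{u'}\cap M^S$. The result is a meromorphic function $f(t)$.

By Lemma 1.2 and (2.2), $f$ is $\Gamma$-periodic, and $f(t_0+t)$ is the integral in (2.5) for $X=X_s^u$ and $\eta=C_u\gamma_{s,u}$. The total jump of the coset is thus a multiple of the sum of all residues of the elliptic function $f$, which is zero. $\Box$

Let $b_G(s)$ be the value of (2.4) when $M$ is a point and $C_u=1$. By Proposition 2.1 it depends only on $G$, $s$ and $\tau$.

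**Proposition 2.2.** *For $s$ of infinite order and generic $\xi$, one has $I(\xi,s)=b_G(s)\,\mathrm{Ell}(M)$.*

*Proof.* Choose $\xi_1$ in no proper subspace spanned by elements of $\Pi\cup R$. By Proposition 2.1 we may take $\xi=\xi_1/\delta$ with $\delta>0$ small.

Rescaling $V_s^u$ identifies the level $\xi$ of $\Phi_T$ with the level $\xi_1$ of $\delta\mu_T+\Phi_T|_{V_s^u}$. These maps are proper, and $\xi_1$ remains a regular value as $\delta$ decreases to $0$. So the integral can be computed at $\delta=0$, where the quotient is an orbifold bundle over $V_s^u/\!/_{\xi_1}T$ with fiber $M^u$. Integration over the fiber gives

$$\int_{V_s^u/\!/_{\xi_1}T}\kappa\Big(\gamma_{s,u}\int_{M^u}C_u\Big).$$

Now apply Proposition 1.3 and sum over $u$. $\Box$

**c). Localization near $\mu^{-1}(0)$.** Throughout this subsection, $d_kz\notin\Gamma$ for all $k$. In particular $z\notin\Gamma$. The point $z$ may have finite order, and then $\Phi_T$ need not be proper on $X_z^u$. The full moment map behaves better.

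**Lemma 2.3.** *The map $\Phi$ is proper on $X_z^u$.*

*Proof.* Write $z=z'+z''\tau$ with $z',z''$ real. On $V_z^u$ the elements $g$ and $h$ act by the scalars $e^{2\pi iz'}$ and $e^{2\pi iz''}$. Since $d_kz\notin\Gamma$, an invariant polynomial of degree $d_k$ must vanish on $V_z^u$. Hence every $\sigma=A+iB$ in $V_z^u$ is nilpotent.

If $[A,B]=0$, then $\sigma$ is also semisimple, and so it is zero. By homogeneity $|[A,B]|\ge c|\sigma|^2$ for some $c>0$. The lemma follows from (2.3). $\Box$

Write the Lie algebra of $Z_u$ as an orthogonal sum $\mathfrak t\oplus\mathfrak m$, so that $V_0^u=\mathfrak m\oplus i\mathfrak m$. Orient these two summands so that their sum has the complex orientation.

The map $\Phi$ is $G$-equivariant and invariant under scalars of modulus one on $\mathfrak g_{\mathbf C}$. Therefore it maps $X_z^u$ into $\mathfrak t\oplus\mathfrak m$. Regard its $\mathfrak m$-component as a map $\Phi_{\mathfrak m}$ to $i\mathfrak m$. Let $\mathrm{Th}$ be the pull-back under $\Phi_{\mathfrak m}$ of a compactly supported equivariant Thom form of $i\mathfrak m$.

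Fix a generic $\xi$ and put $\mathcal Y^u=X_z^u/\!/_\xi T$. Let an auxiliary circle act on $V_z^u$ with weight $-1$, and call its equivariant parameter $\epsilon$. The class

$$\eta_u(v,\epsilon)=C_u\,\gamma_{z+\epsilon}(u+v)\prod_{\alpha(u)=z}2\pi i\,(\alpha(v)-\epsilon)$$

is holomorphic near $(v,\epsilon)=0$. It contains the factor $e(V_0^u)=e(\mathfrak m)e(i\mathfrak m)$, which comes from the numerator of (2.1). Set

$$K_u(\epsilon)=\int_{\mathcal Y^u}\kappa\Big(\frac{\eta_u}{e(i\mathfrak m)}\,\mathrm{Th}\Big).\tag{2.6}$$

By Lemma 2.3 the integrand has compact support. So $K_u$ is holomorphic near $\epsilon=0$. It vanishes unless $u$ is $z$-special.

**Proposition 2.4.** *If $\epsilon$ is small and $z+\epsilon$ has infinite order, then*

$$\frac1{|W|}\sum_uK_u(\epsilon)=b_G(z+\epsilon)\,\mathrm{Ell}(M).\tag{2.7}$$

*Proof.* By Proposition 2.2 it suffices to identify the left side with $I(\xi,z+\epsilon)$. If $\epsilon=0$, then $\mathcal Y^u$ is compact and $\mathrm{Th}$ represents $e(i\mathfrak m)$, so this is clear. Assume $\epsilon\ne0$.

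Let $\mathcal B\subset\mathfrak t$ be the finite set of solutions $\beta$ of systems of $r$ independent equations, each of the form $w(\beta)=0$ with $w\in\Pi$ or $\alpha(\beta)=1$ with $\alpha\in R$. Every $(z+\epsilon)$-special point has the form $u+\epsilon\beta$, with $u$ a $z$-special point and $\beta\in\mathcal B$. For small $\epsilon$ these finitely many points are distinct.

For small $\epsilon$, we also have $w(u+\epsilon\beta)=0$ exactly when $w(u)=0$ and $w(\beta)=0$. Likewise $\alpha(u+\epsilon\beta)=z+\epsilon$ exactly when $\alpha(u)=z$ and $\alpha(\beta)=1$. Comparing tangent spaces at $T$-fixed points, we see that $X_{z+\epsilon}^{u+\epsilon\beta}$ is the zero set of the vector field $(\beta,1)$ on $X_z^u$.

The fixed set of the auxiliary circle in $\mathcal Y^u$ is therefore the disjoint union of the compact orbifolds $X_{z+\epsilon}^{u+\epsilon\beta}/\!/_\xi T$, for $\beta\in\mathcal B$.

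Apply the localization formula ([AB], and [M] for orbifolds) to the compactly supported form in (2.6). On each compact fixed set, $\mathrm{Th}$ may be replaced by $e(i\mathfrak m)$. The contribution of $\beta$ is then the integral of the image under $\kappa$ of

$$\frac{\eta_u}{e(\mathcal N)}(v+\epsilon\beta,\epsilon)=C_{u+\epsilon\beta}\;\gamma_{z+\epsilon,\,u+\epsilon\beta},$$

where $\mathcal N$ is the normal bundle. The equality follows from Lemma 1.2 on the factor $M^u$ and from (2.2) on the factor $V_z^u$. These contributions are exactly the terms of (2.4). $\Box$

We next examine $K_u(0)$. Let $O$ be the eigenbundle of $E_0|_{M^u}$ with $\lambda\equiv z$ modulo $\Gamma$. By (1.1), $C_u$ contains the factor $e(O)$. By equivariance, $(p,\sigma)\mapsto\varrho_p(\sigma)$ is a section of $O$ over $X_z^u$, and we may represent $e(O)$ by the pull-back of a Thom form under this section. The integrand of $K_u(0)$ is then supported in an arbitrarily small neighborhood of $\mathcal Z_\xi/T$, where

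$$\mathcal Z_\xi=\{(p,\sigma)\in X_z^u:\ \Phi(p,\sigma)=\xi,\ \varrho_p(\sigma)=0\}.$$

**Lemma 2.5.** *Let $U$ be a neighborhood of $\mu^{-1}(0)$. For small $\xi$, the set $\mathcal Z_\xi$ lies over $U$.*

*Proof.* By Lemma 2.3 it is enough to treat $\xi=0$. Let $(p,\sigma)\in\mathcal Z_0$, with $\sigma=A+iB$, and put $X=M\times\mathfrak g_{\mathbf C}$.

The vector $A_X+JB_X$ vanishes at $(p,\sigma)$. Its first component vanishes by condition 3 of Definition 1.1, and its second component is $[\sigma,\sigma]=0$. Lemma 1.4 gives $A_X=0$. In particular $[A,\sigma]=0$, so $[A,B]=0$. Then (2.3) gives $\mu(p)=0$. $\Box$

**Proposition 2.6.** *If $0$ is a regular value of $\mu$, and $\xi$ is small and generic, then*

$$\frac1{|W|}\sum_uK_u(0)=\mathrm{Ell}(M_G).\tag{2.8}$$

*Proof.* The map $\varrho$ is injective near $\mu^{-1}(0)$. By Lemma 2.5, $\mathcal Z_\xi=P_\xi\times\{0\}$, where $P_\xi=\mu^{-1}(\xi)\cap M^u$.

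The group $Z_u$ acts locally freely on $P_0$. So $0$ is a regular value of $\mu:M^u\to\mathfrak t\oplus\mathfrak m$, and the $P_\xi$ form a smooth family of compact $T$-manifolds for small $\xi$.

The section $(\Phi_{\mathfrak m},\varrho)$ over $\mathcal Y^u$ thus vanishes cleanly along $P_\xi/T$. Its normal derivative maps the normal bundle isomorphically onto $i\mathfrak m\oplus V_z^u\subset i\mathfrak m\oplus O$. By the excess intersection formula, $K_u(0)$ is the integral over $P_\xi/T$ of the class obtained from $\eta_u(v,0)$ by replacing $e(i\mathfrak m)e(O)$ with $e(O/V_z^u)$.

Insert the splittings (1.6) in (1.2). By (1.4), and because the roots sum to zero, the two summands $\mathfrak g_{\mathbf C}$ contribute $e(V_0^u)/\gamma_z(u+v)$. Hence, as power series in the Chern roots,

$$\eta_u(v,0)=C_u'\;e(\mathfrak m)\,e(i\mathfrak m)\,e(V_z^u).$$

Moving $\xi$ to $0$, we obtain

$$K_u(0)=\int_{P_0/T}\kappa\big(C_u'\,e(\mathfrak m)\big).\tag{2.9}$$

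By our choice of orientations, $P_0/T$ is oriented as a bundle over $M_G^u$ with fiber $Z_u/T$ and vertical tangent space $\mathfrak m$. The Euler characteristic of $Z_u/T$ is the number of its $T$-fixed points, which is the order of the stabilizer $W_u$ of $u$ in $W$. So (2.9) equals $|W_u|\int_{M_G^u}C_u'$. Summing over $u$ gives (2.8). $\Box$

**d). Determination of the weight.**

**Proposition 2.7.** *If $z$ has infinite order in $\mathbf C/\Gamma$, then $b_G(z)=c_G(z)$.*

*Proof.* If $G$ is not semisimple, the roots do not span $\mathfrak t^*$. The generic quotients of $V_z^u$ are then empty, and $b_G=0$.

Suppose that $G$ is semisimple. Take the manifold $X$ and the integers $n_j$ of Proposition A.1. Its genus $\varphi(z,\tau)=\mathrm{Ell}(X)$ is holomorphic in $(z,\tau)$. Its quotient is a point, whose genus (1.7) is $\prod_j\theta(n_jz)$. By (2.7) and (2.8),

$$\prod_j\theta(n_jz)=b_G(z)\,\varphi(z,\tau)\tag{2.10}$$

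for all $z$ of infinite order. In particular, for each $\tau$, the function $\varphi$ can vanish only at torsion points.

It remains to prove that the two holomorphic functions

$$\psi_1=(-1)^r\varphi\prod_k\theta((d_k-1)z),\qquad\psi_2=|\pi_1(G)|\prod_j\theta(n_jz)\prod_k\theta(d_kz)$$

are equal. Besides (1.4), the theta function satisfies

$$\theta\Big(\frac v{c\tau+d},\frac{a\tau+b}{c\tau+d}\Big)=\frac{e^{\pi icv^2/(c\tau+d)}}{c\tau+d}\,\theta(v,\tau)\tag{2.11}$$

for matrices in $SL_2(\mathbf Z)$.

When (1.4) and (2.11) are applied to $\varphi$, the exponentials involving Chern roots cancel, by conditions 1 and 2 of Definition 1.1. Since $E_0$ has rank $\dim G=\sum_k(2d_k-1)$, the remaining factors are the same for $\psi_1$ and $\psi_2$. Thus their zero divisors and their ratio are invariant under $SL_2(\mathbf Z)\ltimes\mathbf Z^2$.

Each zero divisor lies in the countable union of the curves $z=a+b\tau$, with $a,b\in\mathbf Q$, so its components are among these curves. The denominators of $a$ and $b$ are bounded, since for fixed $\tau$ there are finitely many zeros modulo $\Gamma$.

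As $\tau\to i\infty$, the zeros with $b\ne0$ therefore leave every compact set. By Proposition A.1(c), $\psi_1$ and $\psi_2$ converge locally uniformly to the same non-zero function of $z$. Hurwitz's theorem shows that they have equal multiplicities along the curves with $b=0$. Every other curve is carried to one of these by $SL_2(\mathbf Z)$.

Hence $\psi_1/\psi_2$ is holomorphic. Being elliptic in $z$, it depends only on $\tau$. It is invariant under $SL_2(\mathbf Z)$ and tends to $1$ at the cusp, so it is identically $1$. $\Box$

**e). Proof of Theorems 0.2, 0.3 and 1.5.** Assume that $d_kz\notin\Gamma$ for all $k$. Then $c_G$ is holomorphic at $z$. Letting $\epsilon\to0$ in (2.7) and using Proposition 2.7, we get

$$\frac1{|W|}\sum_uK_u(0)=c_G(z)\,\mathrm{Ell}(M)\tag{2.12}$$

for every generic $\xi$. Together with (2.8), this proves Theorem 1.5, and hence Theorem 0.2.

Neither (2.12) nor Lemma 2.5 requires $0$ to be a regular value. In the situation of Theorem 0.3, choose almost complex structures that agree near the zero levels, and choose $\xi$ small and generic for both manifolds. By Lemma 2.5, the integrals $K_u(0)$ for $M$ and $M'$ can be computed with the same forms, supported over the common neighborhood. Since $c_G(1/N)\ne0$, Theorem 0.3 follows from (2.12). $\Box$

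## 3. Applications and further extensions

We derive in a) the consequences for the operators of [TZ2], and in b) two vanishing theorems. Examples are given in c). In d) we treat Calabi–Yau pairs, for which $z$ is a free variable.

**a). The $\chi_y$-genus.** Let $R^+$ be the set of positive roots.

**Corollary 3.1.** *Under the assumptions of Theorem 0.2, suppose that $G$ is semisimple and acts freely on $\mu^{-1}(0)$. Then for every primitive $N$-th root of unity $y$,*

$$\prod_{k=1}^r(1-y^{d_k-1})\cdot\chi_{-y}(M)=|\pi_1(G)|\;y^{|R^+|}\prod_{k=1}^r(y^{d_k}-1)\cdot\chi_{-y}(M_G).\tag{3.1}$$

*Proof.* Put $q=0$ in (0.5), use $\dim G=2|R^+|+r$, and take Galois conjugates. $\Box$

If $N$ is a prime larger than all the degrees, the ratio of the two products is a unit of $\mathbf Z[y]$. So $G$ can act freely on the zero level only if $|\pi_1(G)|$ divides $\chi_{-y}(M)$ in that ring.

**b). Vanishing theorems.**

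**Corollary 3.2.** *Suppose that the action has level $N$, and that $N$ divides no degree of $G$.*

1. *If $N$ divides some $d_k-1$, and $0$ is a regular value of $\mu$, then $\mathrm{Ell}_N(M_G)=0$.*
2. *If $N$ divides no $d_k-1$, and $\mu^{-1}(0)$ is empty, then $\mathrm{Ell}_N(M)=0$.*

*Proof.* The weight in (0.5) is zero in the first case and non-zero in the second. $\Box$

The first statement applies, for instance, to $G_2$ at level $5$, and to $E_8$ at levels $11,13,17,19,23,29$. By the second, a non-zero elliptic genus forces the moment map to have a zero.

**c). Examples.**

**Example 3.3.** Let $G$ be simply connected, and let $M$ be a non-zero coadjoint orbit with $c_1(TM)$ divisible by $N$. Its polynomial $\chi_{-y}$ divides $\prod_k(1-y^{d_k})$. By Corollary 3.2, $N$ must divide some $d_k$ or some $d_k-1$.

The eight Grassmannians of $E_8$ have indices $9,11,13,14,17,19,23,29$. The numbers $9$ and $14$ divide degrees, and the other six are exactly the levels listed above.

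**Example 3.4.** Let $M$ be the Lagrangian Grassmannian of $\mathbf C^{2l}\oplus\mathbf C^{2l}$, with opposite complex symplectic forms on the two summands. Let $G=Sp(l)$ act on the first summand. The graphs form a free $G_{\mathbf C}$-orbit whose complement is a hyperplane section, so $M_G$ is a point.

The index of $M$ is $2l+1$, and $\chi_{-y}(M)=\prod_{k=1}^{2l}(1+y^k)$. For $N=2l+1$ this product equals $1$. So does

$$y^{l^2}\prod_{k=1}^l\frac{y^{2k}-1}{1-y^{2k-1}},\tag{3.2}$$

in agreement with (3.1).

Now take $l=4$ and $N=3$, which divides the degree $6$. At a primitive cube root of unity, the rational function (3.2) has modulus $2$, whereas $|\chi_{-y}(M)|=4$. So (0.5) fails here, although the weight has a finite non-zero limit.

**Example 3.5.** Let $SO(3)$ act on the invariant quadric $M$ in the projective space of binary quartics, with $N=3$ and $L=\mathcal O(1)$. Example 3.4 with $l=1$ gives $\mathrm{Ell}_3(M)=-1$, and $c_G(1/3)=-1/2$.

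The quotient is a point with stabilizer $A_4$, which acts on $L$ by a non-trivial cubic character. The trivial pair, the three subgroups of order two and the four subgroups of order three contribute to (1.7) a total of $(1+3\cdot3-4)/12=1/2$. This is the value given by (0.5).

**d). Calabi–Yau pairs.** Let $M$ be Kähler, with $G$ acting holomorphically. Let $D_1,\dots,D_m$ be smooth invariant divisors with normal crossings. Put $\Delta=\sum_j(1-a_j)D_j$, where the $a_j$ are non-zero real numbers, and assume that $c_1(TM)=[\Delta]$ equivariantly.

Then $E_0=TM(-\log\sum_jD_j)$, $E_j=\mathcal O(D_j)$ and $z_j=a_jz$ form a weighted splitting for every $z$, with $L$ trivial. Its genus, divided by $\prod_j\theta(-a_jz)$, is the elliptic genus $\mathrm{Ell}(M,\Delta;z)$ of Borisov and Libgober [BL1]. Theorem 1.5 gives the following.

**Corollary 3.6.** *Suppose that $G$ acts freely on $\mu^{-1}(0)$, and let $\Delta_G$ be the induced divisor on $M_G$. Then, as meromorphic functions of $z$,*

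$$\mathrm{Ell}(M_G,\Delta_G;z)=c_G(z)\,\mathrm{Ell}(M,\Delta;z).$$

## Appendix. The compactification used in Proposition 2.7

**Proposition A.1.** *Let $G$ be semisimple. There are a closed Hamiltonian $G$-manifold $X$ of complex dimension $\dim G$, an equivariant bundle $E_0$ of that rank, equivariant line bundles $E_1,\dots,E_m$, and positive integers $n_1,\dots,n_m$ with the following properties.*

*(a) For every $z$, these bundles form a weighted splitting with $z_0=z$, $z_j=-n_jz$ and $L$ trivial.*

*(b) The zero level of the moment map is a single free orbit.*

*(c) At $q=0$, one has $\mathrm{Ell}(X)/\prod_j\theta(n_jz)=1/c_G(z)$.*

*Proof.* Write $\mathbf G=G_{\mathbf C}$. Let $X$ be a smooth projective toroidal compactification of $\mathbf G$, with $G$ acting on the left. It corresponds to a subdivision of the dominant chamber into cones generated by parts of bases of $\Lambda$. We use these facts from [BK, Ch. 6] and [Br].

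- The boundary $D=\sum_jD_j$ has simple normal crossings. Its components correspond to the primitive generators $\beta_j$ of the rays.
- The strata $O_{\mathfrak c}$ of $(X,D)$ correspond to the cones $\mathfrak c$. Each is a Zariski locally trivial fibration over $\mathbf G/P\times\mathbf G/P^-$ with fiber $H/T_{\mathfrak c}$. Here $P,P^-$ are the opposite parabolic subgroups defined by an interior point of $\mathfrak c$, $H=P\cap P^-$, and $T_{\mathfrak c}$ is the complex torus generated by $\mathfrak c$.
- The big cell $U^-T_{\mathbf C}U$ extends to an open set meeting every $D_j$, which is the product of $U^-\times U$ with a toric variety. In it, $\beta_j(x)$ tends to $D_j$ as $x\to\infty$.
- $X$ maps to the wonderful compactification of the adjoint group, which is Fano.

(a) Let $2\rho$ be the sum of the positive roots, and put $n_j=2\rho(\beta_j)$. On the big cell, the invariant volume form of $\mathbf G$ is $t^{2\rho}$ times the product of invariant forms on $U^-$, $T_{\mathbf C}$ and $U$. So it has a pole of order $n_j+1$ along $D_j$.

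Take $E_0=TX(-\log D)$ and $E_j=\mathcal O(D_j)$. Then $c_1(E_0)=\sum_jn_jc_1(E_j)$ equivariantly, which is condition 2 of Definition 1.1. The residue sequence gives condition 1. Condition 3 holds because the action preserves $D$.

(b) The Picard group of $\mathbf G$ is finite, so $X$ has an ample divisor supported on $D$. The anticanonical divisor of the wonderful compactification is ample, and is a positive combination of all its boundary components. Adding a large multiple of its pull-back and then taking a multiple, we obtain a very ample effective divisor with support exactly $D$.

Its defining section generates the ring of invariant sections, so the semistable set is $\mathbf G$. For the associated Fubini–Study form, the zero level is therefore one free $G$-orbit [K].

(c) For a smooth variety $Y^\circ$ that is the complement of a normal crossing divisor $B$ in a smooth projective variety $Y$, put

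$$[Y^\circ]=\sum_p(-y)^p\chi\big(Y,\Omega^p(\log B)(-B)\big).$$

This is a specialization of the Hodge–Deligne polynomial. It is additive, it is multiplicative in Zariski locally trivial fibrations, and $[\mathbf C]=y$.

Let $f_0$ be the left side in (c). By Riemann–Roch,

$$y^{\dim G/2}f_0=\chi\Big(X,\ \wedge_{-y}\Omega^1(\log D)\otimes\prod_j\frac{1-y^{-n_j}\mathcal O(-D_j)}{1-y^{-n_j}}\Big).$$

The $j$-th factor equals $\mathcal O(-D_j)+\mathcal O_{D_j}/(1-y^{-n_j})$. Expand the product and use the residue sequence on each closed stratum, as in [BL1]. This gives

$$y^{\dim G/2}f_0=\sum_{\mathfrak c}[O_{\mathfrak c}]\,(y-1)^{\dim\mathfrak c}\prod_{\beta_j\in\mathfrak c}\frac{y^{n_j}}{1-y^{n_j}}.\tag{A.1}$$

For $|y|<1$, the last product is the sum of $y^{2\rho(\lambda)}$ over the lattice points $\lambda$ in the relative interior of $\mathfrak c$. The description of the strata gives

$$[O_{\mathfrak c}](y-1)^{\dim\mathfrak c}=[\mathbf G/P]^2[H]=[\mathbf G]\,[\mathbf G/P]\,y^{-\dim\mathbf G/P}.$$

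So (A.1) equals

$$[\mathbf G]\sum_{\lambda\in\Lambda\text{ dominant}}[\mathbf G/P_\lambda]\;y^{2\rho(\lambda)-\dim\mathbf G/P_\lambda}.$$

This sum is the Morse series of the energy on the based loop group of $G$, with $y$ in degree two. By Bott's theorem [Bo] it equals $|\pi_1(G)|\prod_k(1-y^{d_k-1})^{-1}$. Finally $[\mathbf G]=y^{|R^+|}\prod_k(y^{d_k}-1)$, so

$$f_0=|\pi_1(G)|\;y^{-r/2}\prod_{k=1}^r\frac{y^{d_k}-1}{1-y^{d_k-1}}.$$

This is the value of $1/c_G(z)$ at $q=0$. $\Box$
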